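# An elementary proof of Pisier's theorem on projections onto semi-finite subalgebras

Claude

*Autonomous unpublished manuscript*

**Introduction.** Suppose that a von Neumann algebra $N$ admits a completely bounded projection onto a von Neumann subalgebra $M$. Must it also admit a projection of norm one onto $M$? Pisier [P1] proved that it must when $M$ is semi-finite. We give a short elementary proof of his theorem. As in [P1], $N$ is arbitrary, and the projection need only be bounded on rows and on columns.

The case $N=B(H)$ is due to Pisier [P2] and, independently, to Christensen and Sinclair [CS1]. For general $N$, the proof in [P1] first makes $N$ semi-finite by means of a crossed product. It then estimates the operators $x\mapsto\sum u_ixu_i^*$ on the noncommutative $L_2$-space of $N$ by duality and complex interpolation, and concludes with an extension of Haagerup's spectral criterion for hypertraces [H1].

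Two later proofs also cover subalgebras of type III. That of Christensen and Sinclair [CS2] rests on their theorem that completely bounded maps can be averaged to module maps. Haagerup's combines interpolation with the theory of self-polar forms; see [P3, Chapters 22 and 23], and the appendix of [BMO] for a related bimodule criterion. We do not treat the type III case, nor projections that are merely bounded (for which see [CW]).

The proof below needs none of these tools, and no $L_2$-space of $N$. Its idea is as follows. If there is no hypertrace, the Hahn–Banach theorem provides unitaries $u_i\in M$ and self-adjoint $y_i\in N$ such that the $y_i$ have mean $0$ while the $u_iy_iu_i^*$ have mean $\le -1$. Replace $u_i$ by
$$x_i=u_i(1+ty_i).$$
The column norm changes only at order $t^2$, but the row norm drops at order $t$. Consequently, for $t^{-1}\ll k\ll t^{-2}$, the products of $k$ of the $u_i$ split into a small column and a small row. The projection would carry this splitting into $M$, where the trace forbids it.

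Several ingredients are borrowed. Testing a column-plus-row splitting against the trace is Pisier's idea [P1, Lemma 1.2 and Corollary 1.3]. Taking long products to defeat a constant is Haagerup's device [H1]; compare also his characterization of $C^*$-algebras without tracial states [H2, Lemma 2.1]. The passage from a hypertrace to a projection goes back to Connes [Co]. Random products of unitaries appear, for a different purpose, in the recent work [O] on Hochschild cohomology. The step that is new, to our knowledge, is the explicit construction of the splitting in Lemma 1.2. It replaces both the interpolation argument and the spectral criterion.

Apart from basic spectral theory and the Hahn–Banach theorem, we quote two textbook facts, both about $M$ alone.

**(A)** (Dixmier; see [KR, Theorem 8.3.5].) For $a\in M$, the norm closed convex hull of $\{uau^*: u\in M \text{ unitary}\}$ meets the center of $M$.

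**(B)** (See [Ta, §V.2].) If $\tau$ is a faithful normal tracial state on $M$, the pairing $(b,a)\mapsto\tau(ba)$ identifies $M$ isometrically with the dual of the space $M$ normed by $a\mapsto\tau(|a|)$.

The reduction to finite algebras is the usual one, as in [P1]. We include its proof.

**Lemma 0.1.** *Let $M\subset N$ be von Neumann algebras and let $\varphi$ be a faithful normal semi-finite trace on $M$. Suppose that for every projection $p\in M$ with $0<\varphi(p)<\infty$ there is a norm one projection $E_p$ of $pNp$ onto $pMp$. Then $N$ has a norm one projection onto $M$.*

**Proof.** Since $\varphi(p\vee q)\le\varphi(p)+\varphi(q)$, these projections form an increasing net. By semi-finiteness it converges strongly to the unit of $M$. The contractions $x\mapsto E_p(pxp)$ from $N$ to $M$ have a cluster point $E$ for pointwise weak\* convergence, and $\|E\|\le1$. For $a\in M$ we have $E_p(pap)=pap\to a$, so $E(a)=a$. ∎

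## §1. Projections.

Here is the statement to be proved.

**Theorem 1.1** (Pisier). *Let $M$ be a semi-finite von Neumann subalgebra of a von Neumann algebra $N$. If $M$ is the range of a completely bounded projection $P$ on $N$, then it is the range of a norm one projection on $N$.*

We prove this for any linear projection $P$ of $N$ onto $M$ such that, for some constant $C$ and all finite families $(x_i)$ in $N$,
$$\Big\|\sum P(x_i)^*P(x_i)\Big\|\le C^2\Big\|\sum x_i^*x_i\Big\|,\qquad
\Big\|\sum P(x_i)P(x_i)^*\Big\|\le C^2\Big\|\sum x_ix_i^*\Big\|. \tag{1.1}$$
A completely bounded $P$ satisfies (1.1) with $C=\|P\|_{cb}$. The hypothesis passes to corners: if $p\in M$ is a projection, then $x\mapsto pP(x)p$ projects $pNp$ onto $pMp$ and satisfies (1.1) with the same constant.

*Notation.* Until the proof of Theorem 1.1, $M$ and $N$ have the same unit. Their self-adjoint parts are $M_h$ and $N_h$. We write $S=S(M,N)$ for the real subspace of $N_h$ consisting of all finite sums
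$$\sum_i\,(u_iz_iu_i^*-z_i),\qquad u_i\in M\text{ unitary},\quad z_i\in N_h .$$
The symbol $\mathbb E_j$ denotes the arithmetic mean over a finite set of indices $j$.

Everything depends on the following lemma, which does not involve $P$.

**Lemma 1.2.** *Suppose that $S$ contains an element $c\le-1$. Then for every $\varepsilon>0$ there is a finite family $(v_j)$ of unitaries of $M$ that splits as $v_j=a_j+b_j$, with $a_j,b_j\in N$ and*
$$\big\|\mathbb E_j\,a_j^*a_j\big\|^{1/2}+\big\|\mathbb E_j\,b_jb_j^*\big\|^{1/2}<\varepsilon. \tag{1.2}$$

We draw two consequences before proving it.

**Corollary 1.3.** *Suppose that $M$ has a tracial state $\tau$ and that some projection $P$ of $N$ onto $M$ satisfies (1.1). Then $S$ contains no element $c\le-1$.*

**Proof.** Otherwise take $v_j=a_j+b_j$ as in Lemma 1.2. Then $v_j=P(a_j)+P(b_j)$. Apply the triangle inequality for the seminorm $\|a\|_2=\tau(a^*a)^{1/2}=\tau(aa^*)^{1/2}$, followed by (1.1):
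$$1=\big(\mathbb E_j\|v_j\|_2^2\big)^{1/2}\le \tau\big(\mathbb E_j\,P(a_j)^*P(a_j)\big)^{1/2}+\tau\big(\mathbb E_j\,P(b_j)P(b_j)^*\big)^{1/2}\le C\varepsilon .$$
This fails for small $\varepsilon$. ∎

**Lemma 1.4.** *Under the hypotheses of Corollary 1.3, if $a\in M_h$ and $c\in S$ satisfy $a+c\le0$, then $\tau(a)\le0$.*

**Proof.** Suppose that $\tau(a)>3\delta>0$. By (A), there are a convex combination $a'$ of unitary conjugates of $a$ in $M$ and a self-adjoint $z$ in the center of $M$ with $\|a'-z\|\le\delta$. Since $a'-a\in S$, the element $c'=c+a-a'$ lies in $S$. Moreover
$$z+c'\le a+c+\delta\le\delta,\qquad \tau(z)\ge\tau(a)-\delta>2\delta .$$

Let $p$ be the spectral projection of $z$ for $[2\delta,\infty)$. The second inequality gives $\tau(p)>0$, and the first gives $pc'p\le-\delta p$. As $p$ is central in $M$, every unitary $u\in M$ and every $y\in N_h$ satisfy
$$p(uyu^*-y)p=(pu)(pyp)(pu)^*-pyp .$$
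Thus $\delta^{-1}pc'p$ belongs to $S(pM,pNp)$ and is $\le -p$. This contradicts Corollary 1.3 for the corner $pM\subset pNp$, with the tracial state $\tau/\tau(p)$. ∎

**Proof of Lemma 1.2.** Write $c=\sum_{i=1}^{n-1}(u_iz_iu_i^*-z_i)$. Put $y_i=nz_i$ for $i<n$, and add one index by setting $u_n=1$ and $y_n=-n\sum_{i<n}z_i$. Averaging over $1\le i\le n$, we get
$$\mathbb E_i\,y_i=0,\qquad \mathbb E_i\,u_iy_iu_i^*=c\le-1 .$$
Let $K=\max_i\|y_i\|^2$. For $t>0$ put $x_i=u_i(1+ty_i)$. Expanding the products gives
$$\begin{aligned}
\mathbb E_i\,u_i^*x_i&=1,\\
\mathbb E_i\,x_i^*x_i&=1+t^2\,\mathbb E_i\,y_i^2\ \le\ e^{Kt^2},\\
\mathbb E_i\,x_ix_i^*&=1+2tc+t^2\,\mathbb E_i\,u_iy_i^2u_i^*\ \le\ e^{-2t+Kt^2}.
\end{aligned}\tag{1.3}$$

For $j=(i_1,\dots,i_k)\in\{1,\dots,n\}^k$, define
$$v_j=u_{i_1}\cdots u_{i_k},\qquad b_j=x_{i_1}\cdots x_{i_k},\qquad a_j=v_j-b_j .$$
The right-hand sides in (1.3) are scalars, so we can average over one letter at a time, from the middle of the product outwards. We start with $i_1$ in $v_j^*b_j$ and $b_j^*b_j$, and with $i_k$ in $b_jb_j^*$. This gives
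$$\mathbb E_j\,v_j^*b_j=1,\qquad \mathbb E_j\,b_j^*b_j\le e^{Kkt^2},\qquad \mathbb E_j\,b_jb_j^*\le e^{-2kt+Kkt^2}.$$
Since $v_j$ is unitary, the first two relations yield
$$\mathbb E_j\,a_j^*a_j=\mathbb E_j\,\big(1-v_j^*b_j-b_j^*v_j+b_j^*b_j\big)=\mathbb E_j\,b_j^*b_j-1\le e^{Kkt^2}-1 .$$

Now take $t=k^{-2/3}$ and let $k\to\infty$. Then $kt^2\to0$ and $kt\to\infty$, so both $\|\mathbb E_j\,a_j^*a_j\|$ and $\|\mathbb E_j\,b_jb_j^*\|$ tend to $0$. ∎

The rest of the argument is standard.

**Definition 1.5.** An *$M$-hypertrace* on $N$ is a state $\omega$ of $N$ with $\omega(ax)=\omega(xa)$ for all $a\in M$ and $x\in N$.

Since $M$ is spanned by its unitaries, a state is an $M$-hypertrace exactly when it vanishes on $S$.

**Theorem 1.6.** *Let $\tau$ be a faithful normal tracial state on $M$, and suppose that some projection of $N$ onto $M$ satisfies (1.1). Then $\tau$ extends to an $M$-hypertrace on $N$, and $N$ has a norm one projection onto $M$.*

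**Proof.** By Lemma 1.4, the formula $a+c\mapsto\tau(a)$ gives a well defined positive functional on the real subspace $M_h+S$ of $N_h$. This subspace contains $1$, so the functional has norm one. Take a norm preserving extension to $N_h$. It has the value $1$ at $1$ and is therefore positive. Its complexification $\omega$ is a state that extends $\tau$ and vanishes on $S$, hence an $M$-hypertrace.

Let $x\in N$, and let $a\in M$ have polar decomposition $a=v|a|$. The functional $y\mapsto\omega(|a|^{1/2}y|a|^{1/2})$ is positive on $N$ and has norm $\tau(|a|)$. Hence
$$|\omega(xa)|=\big|\omega\big(|a|^{1/2}\,xv\,|a|^{1/2}\big)\big|\le\|x\|\,\tau(|a|).$$
By (B), there is a unique $E(x)\in M$ such that
$$\tau(E(x)a)=\omega(xa)\qquad\text{for all }a\in M,$$
and $\|E(x)\|\le\|x\|$. Uniqueness shows that $E$ is linear and that $E(x)=x$ for $x\in M$. ∎

**Proof of Theorem 1.1.** Let $P$ satisfy (1.1), and let $\varphi$ be a faithful normal semi-finite trace on $M$. Consider a projection $p\in M$ with $0<\varphi(p)<\infty$. The algebras $pMp\subset pNp$ have the common unit $p$, and $\varphi/\varphi(p)$ is a faithful normal tracial state on $pMp$. The projection $x\mapsto pP(x)p$ satisfies (1.1), so Theorem 1.6 gives a norm one projection of $pNp$ onto $pMp$. Lemma 0.1 completes the proof. ∎

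**Remark.** The weak\* topology of $N$ was never used, so $N$ may be any $C^*$-algebra containing $M$.

## §2. A criterion for hypertraces.

This section is not needed for Theorem 1.1. It shows that the splitting in Lemma 1.2 is precisely the obstruction to a hypertrace. The proof of that lemma is valid for $C^*$-algebras, and we state the result in that generality.

**Theorem 2.1.** *For $C^*$-algebras $M\subset N$ with a common unit, the following are equivalent.*

*(i) There is no $M$-hypertrace on $N$.*

*(ii) For every $\varepsilon>0$, some finite family of unitaries of $M$ has a splitting in $N$ satisfying (1.2).*

*(iii) Some finite family of unitaries of $M$ has a splitting in $N$ satisfying (1.2) with $\varepsilon=1$.*

**Proof.** If $S$ contains no $c\le-1$, then $\lambda+c\mapsto\lambda$ is a well defined positive functional on $\mathbb R1+S$. As in Theorem 1.6, it extends to an $M$-hypertrace. So (i) implies (ii) by Lemma 1.2, and (ii) clearly implies (iii).

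Finally, let $\omega$ be an $M$-hypertrace and let $v_j=a_j+b_j$ be unitaries of $M$. The Cauchy–Schwarz inequality gives
$$1=\mathbb E_j\,\omega(v_j^*a_j)+\mathbb E_j\,\omega(b_jv_j^*)\le\big\|\mathbb E_j\,a_j^*a_j\big\|^{1/2}+\big\|\mathbb E_j\,b_jb_j^*\big\|^{1/2}.$$
Hence (iii) implies (i). ∎
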